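\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\def\ex{\mathrm{ex}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact results on $4$-cycles with fewer than $q^2+q+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi determined the Tur\'an number $\ex(n,C_4)$ for $n=q^2+q+1$, and He, Ma and Yang proved a stability theorem for this value of $n$ when $q$ is even. We prove stability on a whole interval of values of $n$, with no parity condition. If $q$ is large and $0\le r\le\delta(\epsilon)\sqrt q$, then every $C_4$-free graph with $q^2+q+1-r$ vertices and at least $\frac12q(q+1)^2-rq-(\frac12-\epsilon)q$ edges is a subgraph of a polarity graph of order $q$.

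This determines $\ex(n,C_4)$ for new infinite families of $n$, among them $n=q^2+q-s^2-s$, where $s$ is a prime power and $q=s^k$ is large with $k\ge5$. It also proves McCuaig's conjecture on the extremal graphs, and the Erd\H{o}s--Simonovits supersaturation conjecture in its sharp form, for $\Omega(x^{3/4}/\log x)$ of the integers $n\le x$.
\end{abstract}

\section{Introduction}
The {\it Tur\'an number} $\ex(n,C_4)$ is the largest number of edges in an $n$-vertex graph with no cycle of length four. Throughout the paper we write
$$n_q=q^2+q+1 \quad\mbox{and}\quad e_q=\tfrac12q(q+1)^2 .$$
(Other notation is explained in Section \ref{sec:pre}.)

The polarity graphs of Erd\H{o}s, R\'enyi and S\'os \cite{ERS} and Brown \cite{Br} show that $\ex(n_q,C_4)\ge e_q$ for prime powers $q$. F\"uredi \cite{Fu83,Fu96} proved the matching upper bound for all $q\ge14$. Firke, Kosek, Nash and Williford \cite{FKNW} later showed that $\ex(n_q-1,C_4)=e_q-q$ when $q$ is a power of two. To our knowledge, these are the only infinite families of exact values in the literature. Further below $n_q$ there are lower bounds from subgraphs of polarity graphs (see Tait and Timmons \cite{TT}), and Ma and Yang \cite{MY} proved upper bounds of the form $\ex(n_q-r,C_4)\le e_q-\Omega(rq)$. The following conjecture predicts the extremal graphs.

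\begin{conjecture}[McCuaig; see \cite{FS,HMY}]\label{conj:McC}
Every $n$-vertex $C_4$-free graph with $\ex(n,C_4)$ edges is contained in a polarity graph.
\end{conjecture}

For $n=n_q$ with $q$ a large prime power, this is an unpublished result of F\"uredi (see \cite{FS}). For even $q$, He, Ma and Yang obtained a stability version.

\begin{thm}[\cite{HMY}]\label{thm:HMY}
If $q$ is even, then a $C_4$-free graph with $n_q$ vertices and at least $e_q-\frac12q+o(q)$ edges lies in a unique polarity graph of order $q$.
\end{thm}

Their proof uses the parity of $q$, and it needs every point of the plane to be present as a vertex. Our main result obtains the containment without either assumption.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds for all large integers $q$ and all $0\le r\le\delta\sqrt q$. Every $C_4$-free graph with $n_q-r$ vertices and at least $e_q-rq-(\frac12-\epsilon)q$ edges is a subgraph of a polarity graph of order $q$.
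\end{thm}

If $q$ is a prime power, then deleting $r$ vertices of degree $q$ from an orthogonal polarity graph leaves $e_q-rq$ edges. So Theorem \ref{thm:main} applies to all extremal graphs, and Conjecture \ref{conj:McC} holds on these intervals.

\begin{corollary}\label{cor:McC}
There is $\delta>0$ such that, for all large prime powers $q$ and all $n_q-\delta\sqrt q\le n\le n_q$, every extremal graph for $\ex(n,C_4)$ is an induced subgraph of a polarity graph of order $q$.
\end{corollary}

To find $\ex(n,C_4)$ it remains to decide which vertices to delete. In the following cases this can be done without any classification of projective planes.

\begin{thm}\label{thm:exact}
Let $q$ be a sufficiently large prime power.

\noindent{\bf (A)} We have $\ex(n_q-1,C_4)=e_q-q$, $\ex(n_q-2,C_4)=e_q-2q$ and $\ex(n_q-3,C_4)=e_q-3q+1$. Moreover, $\ex(n_q-4,C_4)$ equals $e_q-4q+2$ for even $q$ and $e_q-4q+1$ for odd $q$.

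\noindent{\bf (B)} If $q=s^k$ for integers $s\ge 2$ and $k\ge5$, then
$$\ex(q^2+q-s^2-s,\,C_4)=\tfrac12q(q+1)^2-(q+1)(s^2+s+1)+\tfrac12s(s+1)^2+s+1 .$$
\end{thm}

We next turn to supersaturation. Let $h(n)$ be the least number of $4$-cycles in a graph with $n$ vertices and $\ex(n,C_4)+1$ edges.

\begin{conjecture}[Erd\H{o}s and Simonovits \cite{ES}]\label{conj:ES}
$h(n)\ge(1+o(1))\sqrt n$.
\end{conjecture}

He, Ma and Yang \cite{HMY20} proved that $h(n_q)=q-1$ for large $q=2^k$, which covers $O(\log x)$ of the integers $n\le x$. By the prime number theorem, the next result covers $\Omega(x^{3/4}/\log x)$ of them.

\begin{thm}\label{thm:super}
There is $\delta>0$ such that, for all large prime powers $q$ and all $0\le r\le\delta\sqrt q$,
$$q-1-2r\le h(n_q-r)\le q+1 .$$
Every graph attaining $h(n_q-r)$ is an extremal $C_4$-free graph plus one edge. Moreover, $h(n_q)=q-1$.
\end{thm}

The paper is organized as follows. Section \ref{sec:pre} sets up notation and tools, and Section \ref{sec:outline} outlines the proof of Theorem \ref{thm:main}. That proof occupies Sections \ref{sec:Delta}--\ref{sec:polarity}. Theorems \ref{thm:exact} and \ref{thm:super} are proved in Sections \ref{sec:Turan} and \ref{sec:super}. Section \ref{sec:remarks} discusses the limits of the method.

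\section{Preliminaries}\label{sec:pre}

\subsection{General notations}
The graphs in the introduction are simple, but our auxiliary graphs may have loops. A vertex $x$ with a loop belongs to its own neighborhood $N(x)$, and $d(x)=|N(x)|$. A graph is {\it linear} if any two distinct vertices have at most one common neighbor. Thus the simple linear graphs are the $C_4$-free graphs. In a linear graph, distinct looped vertices are nonadjacent, and no looped vertex lies in a triangle.

We regard functions on the vertex set as vectors, with the Euclidean inner product and norm. We write $\one_U$ for the indicator of a set $U$, and $g(U)=\sum_{x\in U}g(x)$. The all-ones vector and matrix are $\one$ and $J$. For a matrix $M$ we put $M(U,U')=\one_U^TM\one_{U'}$. The adjacency matrix is $A$, so $Ag(x)=g(N(x))$.

\subsection{Polarity graphs}
Let $\pi$ be a polarity of a projective plane of order $q$. Its {\it polarity graph} has the points as vertices, with distinct $x,y$ adjacent if $x\in\pi(y)$. A point is {\it absolute} if $x\in\pi(x)$. Absolute points have degree $q$ and all other points have degree $q+1$. Adding a loop at each absolute point gives a $(q+1)$-regular linear graph on $n_q$ vertices. Conversely, the adjacency matrix of any such graph is a symmetric incidence matrix of a projective plane, so deleting the loops gives a polarity graph.

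A polarity graph is {\it orthogonal} if it has $q+1$ absolute points, and hence $e_q$ edges. For prime powers $q$, the form $x_1y_1+x_2y_2+x_3y_3$ over $\mathbb F_q$ defines one, denoted by $ER_q$.

\begin{lem}[Baer \cite{Ba}]\label{lem:Baer}
A polarity graph of order $q$ which is not orthogonal has at most $e_q-\frac12\sqrt q$ edges. In an orthogonal polarity graph of odd order, no vertex has three absolute neighbors. In one of even order, the absolute points form the neighborhood of a non-absolute vertex $w$.
\end{lem}

\begin{lem}[\cite{HMY20}, Lemma 2.4]\label{lem:add}
Adding a new edge $uv$ to a polarity graph of order $q$ creates $q-1$, $q$ or $q+1$ four-cycles, and these are edge-disjoint apart from $uv$. There are $q-1$ of them if and only if $u$ and $v$ are both absolute.
\end{lem}

\subsection{Linear graphs}\label{sub:linear}
Consider a linear graph with $n=n_q-r$ vertices, where $r$ may be negative. Define
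$$f(x)=q+1-d(x),\qquad F=\sum_xf(x),\qquad \kappa=F-(q+1)r=(q+1)(n_q-2r)-\sum_xd(x).$$
We call $f(x)$ the {\it deficiency} of $x$. A pair of distinct vertices is {\it covered} if it has a common neighbor, and {\it uncovered} otherwise. Let $D$ be the adjacency matrix of the uncovered pairs, and let $D(x)$ be the set of $z$ such that $\{x,z\}$ is uncovered. Put
$$M=D+\mathrm{diag}(f)=J+qI-A^2,\qquad P=MA-f\one^T .$$
Thus $P(x,y)=|D(x)\cap N(y)|-f(x)$ if $y\notin N(x)$, and $P(x,y)=0$ if $y\in N(x)$.

\begin{lem}
The matrix $P$ is symmetric, and for all vertices $x,z$,
\begin{align}
|D(x)|&=qf(x)+Af(x)-r,\label{eq:D}\\
\sum_y|D(y)|+\|f\|^2&=(2q+1)F-rn,\label{eq:sumD}\\
\sum_{y\in N(z)}P(x,y)&=qM(x,z)-M^2(x,z)+Af(x)+f(x)f(z)-r.\label{eq:P}
\end{align}
\end{lem}
\begin{proof}
From $A\one=(q+1)\one-f$ we get $M\one=(q+1)f+Af-r\one$. This is \eqref{eq:D}, and summing gives \eqref{eq:sumD}. Next, $P=(q+1)J-\one f^T-f\one^T+qA-A^3$ is symmetric. Finally, $PA=M(J+qI-M)-f(A\one)^T$, which is \eqref{eq:P}.
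\end{proof}

A linear graph is {\it admissible} if its maximum degree is at most $q+1$. Then $f$ and $M$ are nonnegative. Set
$$\beta(x,z)=Af(x)+Af(z)+f(x)f(z)+|r| .$$

\begin{lem}\label{lem:beta}
In an admissible graph, the following hold for all $x,y,z$.
\begin{itemize}
\item[(a)] $P(x,y)\ge-f(y)$.
\item[(b)] $M^2(x,z)\le qM(x,z)+\beta(x,z)$. In particular, $|D(x)\cap D(z)|\le\beta(x,z)$ if $\{x,z\}$ is covered.
\item[(c)] If $\{x,z\}$ is covered and $y\in N(z)$, then $P(x,y)\le\beta(x,z)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) holds because $P$ is symmetric and $MA\ge0$. So any subset of the terms on the left of \eqref{eq:P} has sum at least $-Af(z)$. This gives (b) and (c).
\end{proof}

\begin{lem}\label{lem:count}
In a linear graph, let $0\le g\le\Delta$ be a function with sum $\Gamma$.
\begin{itemize}
\item[(a)] The sum of $Ag(x)^2$ over all $x$ with $Ag(x)\ge2\Delta$ is at most $2\Gamma^2$.
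\item[(b)] $\langle g,Ag\rangle\le\sqrt{2\Delta}\,\Gamma^{3/2}$.
\item[(c)] If $k$ vertices each have at least $m$ neighbors in $U$, then $|U|\ge\frac m2\min\{k,\lfloor m\rfloor\}$.
\end{itemize}
\end{lem}
\begin{proof}
The numbers $Ag(x)^2-A(g^2)(x)$ are nonnegative, and by linearity their sum is at most $\Gamma^2$. Also $A(g^2)(x)\le\Delta Ag(x)\le\Delta\Gamma$. This proves (a). It also gives $\sum_xg(x)Ag(x)^2\le2\Delta\Gamma^2$, so (b) follows by Cauchy--Schwarz. Part (c) is inclusion-exclusion.
\end{proof}

\section{Proof outline of Theorem \ref{thm:main}}\label{sec:outline}
We prove a stronger statement which allows some $4$-cycles. Let $\#C_4(G)$ be their number.

\begin{thm}\label{thm:full}
For all $\epsilon>0$ and $C\ge1$ there is $\delta>0$ such that the following holds for large $q$ and $0\le r\le\delta\sqrt q$. Let $G$ be a simple graph with $n_q-r$ vertices, at least $e_q-rq-(\frac12-\epsilon)q$ edges and $\#C_4(G)\le Cq$. Then there is a polarity graph $H$ of order $q$ with $V(G)\subseteq V(H)$ and $|E(G)\setminus E(H)|\le2\#C_4(G)/q$.
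\end{thm}

Most of the work goes into the following completion theorem.

\begin{thm}\label{thm:regular}
For all $\alpha>0$ and $C\ge1$ there is $\delta>0$ such that the following holds for large $q$ and $0\le r\le\delta\sqrt q$. Let $G$ be a $C_4$-free graph on $n_q-r$ vertices with $\kappa\le Cq$. Then one can delete at most $\alpha\sqrt q$ vertices, each of degree at most $q$, and at most $\alpha q$ further edges, so that what remains is a subgraph of a $(q+1)$-regular linear graph on $n_q+t$ vertices, where $0\le t\le C+2$.
\end{thm}

There are four steps.
\begin{itemize}
\item[] {\bf Step 1.} We make the graph admissible (Section \ref{sec:Delta}).
\item[] {\bf Step 2.} If the vertices of positive deficiency form uncovered pairs mostly with each other, we add a vertex (Section \ref{sec:vertex}).
\item[] {\bf Step 3.} Otherwise we add many edges or loops, after deleting far fewer (Section \ref{sec:edges}). Steps 2 and 3 both decrease $F$, so repeating them proves Theorem \ref{thm:regular}.
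\item[] {\bf Step 4.} We show that $t=0$ and restore what was deleted (Section \ref{sec:polarity}).
\end{itemize}

The use of deficiencies and uncovered pairs follows F\"uredi \cite{Fu83,Fu96} and He, Ma and Yang \cite{HMY}. The idea of recovering a missing line as a clique of uncovered pairs goes back to Bruck \cite{Bruck}; see also Metsch \cite{Met}. Unlike \cite{HMY}, we use no embedding theorem for partial planes, and the incidence matrix stays symmetric throughout.

\section{Reducing to $\Delta\le q+1$}\label{sec:Delta}

\begin{lem}\label{lem:clean}
Let $1/q\ll\delta\ll\alpha\le\frac12$, and let $G$ be as in Theorem \ref{thm:regular}. By deleting at most $\alpha\sqrt q$ vertices of degree at most $q$ and at most $\alpha q$ further edges, one obtains an admissible graph with $\max f\le\alpha q$ and $\kappa\le(C+1)q$.
\end{lem}
\begin{proof}
Let $L=\delta\sqrt q$, so $F\le2Lq$. By \eqref{eq:sumD}, both $\sum|D(x)|$ and $\|f\|^2$ are $O(Lq^2)$. Write $f=f^+-f^-$ for the positive and negative parts. By \eqref{eq:D},
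\begin{equation}\label{eq:high}
Af^+(x)\ge Af(x)\ge qf^-(x)\quad\mbox{whenever } f(x)<0 .
\end{equation}
The operator norm of $D$ is at most $(\sum|D(x)|)^{1/2}$, so $-f^TDf\le2\langle f^+,Df^-\rangle=O(Lq^2)\|f^-\|$. Therefore
$$q^2\|f^-\|^2\le\|Af\|^2=F^2+q\|f\|^2-\sum_xf(x)^3-f^TDf\le O(Lq^3)+\|f^-\|^3+O(Lq^2)\|f^-\| .$$
Since $\|f^-\|=o(q^2)$, this gives $\|f^-\|^2=O(Lq)$. As $f$ is integer-valued, $\sum f^+\le F+\|f^-\|^2=O(Lq)$.

Delete the $O(L/\alpha)$ vertices with $f\ge\alpha q/2$. This does not increase $\kappa$. In the new graph, $\max f\le2\alpha q/3$ and $\sum f^+=O(Lq/\alpha)$, and \eqref{eq:high} still holds. Lemma \ref{lem:count}(a) with $g=f^+$ now shows that $\sum f^-=O(L^2/\alpha^2)\le\alpha q/3$. Deleting at most this many edges makes the graph admissible, and the stated bounds follow.
\end{proof}

\begin{dfn}
An admissible graph is {\bf $(C,\eta)$-tame} if $r\le\eta\sqrt q$, $\kappa\le Cq$ and $\max f\le\eta q$. For such a graph let
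$$S=\{x:f(x)>0\}\quad\mbox{and}\quad W=\sum_{x\in S}|D(x)\setminus S| .$$
\end{dfn}

In the next two sections we take $1/q\ll\eta\ll1/C\le 1$, and implicit constants depend only on $C$. Since $F=(q+1)r+\kappa\ge0$, a tame graph has $r\ge-C$ and $|S|\le F\le2\eta q^{3/2}$. By \eqref{eq:D},
\begin{equation}\label{eq:W}
W\le\sum_{z\notin S}|D(z)|\le(q+1)F-r(n-|S|)=(q+1)\kappa+r(q+r)+r|S|\le2Cq^2 .
\end{equation}

\section{Finding a missing vertex}\label{sec:vertex}
By a {\it clique} we mean a set of vertices all of whose pairs are uncovered. Equivalently, their neighborhoods are pairwise disjoint.

\begin{lem}\label{lem:vertex}
If a $(C,\eta)$-tame graph has $F>0$ and $W\le10^{-6}qF$, then $S$ contains a clique of size $q-O(\sqrt q)$.
\end{lem}

We prove this through three claims. Let $B$ be the set of $x$ with $f(x)\ge\sqrt q/10$ or $Af(x)\ge q/100$. By Lemma \ref{lem:beta}(b),
\begin{equation}\label{eq:mu}
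|D(y)\cap D(z)|\le q/20\quad\mbox{for every covered pair $\{y,z\}$ disjoint from } B .
\end{equation}

\begin{claim}\label{cl:S}
We have $F\ge0.8q$ and $F-|S|\le2\cdot10^{-6}F$. Moreover, $\sum_{x\in S}Af(x)=O(\sqrt\eta)q^2$ and $|B|=O(\sqrt q)$.
\end{claim}
\begin{proof}
By \eqref{eq:D},
$$|S|^2+F\ge M(S,S)\ge qF-|r|F-W\ge0.9qF .$$
As $|S|\le F$, we get $F\ge0.8q$. Put $m=|S|/(q+1)$. The entries of $A\one_S$ sum to $(q+1)|S|-F$, and $n\le(q+1)^2$. Hence
$$\|A\one_S-m\one\|^2=|S|^2+q|S|-M(S,S)-2m\big((q+1)|S|-F\big)+m^2n\le q|S|-M(S,S)+2mF .$$
Together with the lower bound on $M(S,S)$ and \eqref{eq:W}, this gives
\begin{equation}\label{eq:var}
\|A\one_S-m\one\|^2+q(F-|S|)\le W+(|r|+2m)F\le\min\{2\cdot10^{-6}qF,\ 3Cq^2\}.
\end{equation}
This bounds $F-|S|$. It also shows that $g=f-\one_S\ge 0$ has sum $O(q)$, so $\|f\|^2\le2\|g\|^2+2|S|=O(\eta q^2)$. Consequently
$$\sum_{x\in S}Af(x)=\langle f,A\one_S\rangle\le mF+\|f\|\cdot\|A\one_S-m\one\|=O(\sqrt\eta)q^2 .$$
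Only $O(\sqrt q)$ vertices have $f\ge\sqrt q/10$, again because $g$ has sum $O(q)$. If $Af(x)\ge q/100$, then $A\one_S(x)$ or $Ag(x)$ is at least $q/200$. By \eqref{eq:var} and Lemma \ref{lem:count}(a), there are $O(1)$ such $x$.
\end{proof}

Let $U=\{x\notin B:f(x)=1\}$. Then $f(S\setminus U)=F-|U|\le2(F-|S|)+|B|\le5\cdot10^{-6}F$.

\begin{claim}
$U$ contains a clique $K_0$ of size at least $0.98q$.
\end{claim}
\begin{proof}
By \eqref{eq:D} and Claim \ref{cl:S},
$$\sum_{x\in U}|D(x)\setminus U|\le W+\sum_{z\in S\setminus U}|D(z)|\le10^{-5}qF .$$
Let $T(x)$ count the ordered covered pairs in $D(x)\cap U$. By Lemma \ref{lem:beta}(b),
$$\sum_xT(x)\le\sum_{y,z\in S}\beta(y,z)\le2F\sum_{y\in S}Af(y)+(1+|r|)F^2=O(\sqrt\eta)q^2F .$$
So some $x\in U$ has $|D(x)\setminus U|\le10^{-4}q$ and $T(x)\le10^{-5}q^2$. The set $X=D(x)\cap U$ has size at least $0.99q$. Let $K_0$ consist of the vertices of $X$ lying in at most $q/100$ covered pairs inside $X$. Then $|K_0|\ge0.98q$. Any two vertices $y,z\in K_0$ have $|D(y)\cap D(z)|\ge0.9q$, so $K_0$ is a clique by \eqref{eq:mu}.
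\end{proof}

\begin{claim}
Let $K$ be a clique which is maximal subject to $K_0\subseteq K\subseteq S\setminus B$. Then $|K|\ge q-O(\sqrt q)$.
\end{claim}
\begin{proof}
Write $|K|=q+1-k$, and assume $k>0$. The vertices of $K_0$ have disjoint neighborhoods, so some $x\in K_0$ has $Af(x)\le F/|K_0|\le\sqrt q$. By \eqref{eq:D}, the set $Y=D(x)\setminus K$ has size at most $k+2\sqrt q$.

Let $Q$ be the set of vertices outside $S$ with no neighbor in $K$. Then $|Q|\ge n-q|K|-F\ge kq-q^{3/2}$. For $y\in Q$, Lemma \ref{lem:beta}(a) gives $|D(x)\cap N(y)|\ge f(x)=1$. So each vertex of $Q$ has a neighbor in $Y$.

Consider $z\in Y\setminus B$. We assert that $|D(z)\cap K|\le q/20$. If $z\notin S$, this follows from \eqref{eq:D}. If $z\in S$, then by maximality $z$ forms a covered pair with some $y\in K$, and it follows from \eqref{eq:mu}. Thus $z$ has a common neighbor with each of at least $0.9q$ vertices of $K$. These common neighbors are distinct and lie outside $Q$, so $|N(z)\cap Q|\le q/5$. We conclude that
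$$kq-q^{3/2}\le|Q|\le(k+2\sqrt q)\,q/5+(q+1)|B| ,$$
and so $k=O(\sqrt q)$. This proves the claim and Lemma \ref{lem:vertex}.
\end{proof}

\section{Finding missing edges}\label{sec:edges}
In this section loops count as edges.

\begin{lem}\label{lem:edges}
If a $(C,\eta)$-tame graph has $W>10^{-6}qF$, then $F=O(q)$. Moreover, one can delete $O(q^{-1/4}F)$ edges and add $\Omega(F)$ new edges so that the graph remains admissible.
\end{lem}

The bound $F=O(q)$ follows from \eqref{eq:W}. Then \eqref{eq:sumD} and $r\ge-C$ give $|r|=O(1)$. The candidates for new edges are the pairs in the symmetric set
$$\Lambda=\{(x,y)\in S\times S:P(x,y)\ge\gamma q\},$$
where $\gamma>0$ is a small constant depending only on $C$, and $\eta\ll\gamma$. If $(x,y)\in\Lambda$, then $y\notin N(x)$ and $|D(x)\cap N(y)|\ge\gamma q$. We allow $x=y$.

\begin{claim}\label{cl:Lambda}
$|\Lambda|=\Omega(F)$.
\end{claim}
\begin{proof}
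For $g\ge0$ we have $\langle Af,Ag\rangle\le F\sum g+q\langle f,g\rangle$, since $M\ge0$. By \eqref{eq:D} and Lemma \ref{lem:count}(b),
$$E:=\sum_zAf(z)|D(z)|\le q\langle f,Af\rangle+\|Af\|^2+O(qF)=O(\sqrt\eta)q^2F .$$
Let $x\in S$ and $z\in D(x)\setminus S$. Then $M^2(x,z)\le f(x)+|D(z)|\le\eta q+Af(z)+|r|$, so \eqref{eq:P} gives $\sum_{y\in N(z)}P(x,y)\ge q/2-Af(z)$. Put $p(x,y)=|(D(x)\cap N(y))\setminus S|$. Summing over the $W$ pairs $(x,z)$, we obtain
\begin{equation}\label{eq:Pp}
\sum_{x\in S}\sum_yP(x,y)p(x,y)\ge qW/2-E\ge10^{-7}q^2F .
\end{equation}

First consider the terms with $y\notin S$. Here $P(x,y)=P(y,x)=|D(y)\cap N(x)|$, so
$$\sum_{x\in S,\ y\notin S}P(x,y)\le\sum_{x\in S,\ y\notin S}f(x)P(x,y)\le E .$$
If $Af(y)=0$, then $P(x,y)\le|D(y)|=O(1)$. If $Af(y)\ge1$, then linearity gives
$$\sum_xP(x,y)(P(x,y)-1)\le|D(y)|^2=O\big(Af(y)|D(y)|\big).$$
Since $p(x,y)\le P(x,y)+f(x)$, the terms with $y\notin S$ contribute $O(E)$ to \eqref{eq:Pp}.

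For the remaining terms, note that
$$\sum_{x,y\in S}p(x,y)\le\sum_{z\notin S}|D(z)|\,A\one_S(z)\le\langle Af,A\one_S\rangle+O(qF)=O(qF).$$
So the pairs of $S\times S$ outside $\Lambda$ contribute at most $\gamma q\cdot O(qF)$. For small $\gamma$ and $\eta$, the pairs of $\Lambda$ therefore contribute $\Omega(q^2F)$. Each contributes at most $(q+1)^2$.
\end{proof}

Now fix $\gamma$, put $\theta=\gamma/100$, and let $B$ be the set of $x$ with $f(x)\ge\theta\sqrt q$ or $Af(x)\ge\theta q$. By Lemma \ref{lem:count}(a), $|B|=O(F/\sqrt q)$. By Lemma \ref{lem:count}(b), $B$ spans $O(|B|^{3/2})=O(q^{-1/4}F)$ edges.

\begin{claim}\label{cl:spread}
Each $x\in S$ lies in $O(f(x))$ pairs of $\Lambda$. For each $U\subseteq S$, we have $|\Lambda\cap(B\times U)|=O(\sqrt{F|U|})$.
\end{claim}
\begin{proof}
We have $|D(x)|=O(qf(x))=O(\eta q^2)$, so the first assertion follows from Lemma \ref{lem:count}(c) with $m=\gamma q$. Since $|B|^2=O(F)$ and $Af\le F$, Lemma \ref{lem:beta}(b) gives
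$$\|M\one_B\|^2\le q(|B|^2+F)+|B|^2(2F+|r|)+F^2=O(qF).$$
Also $\|A\one_U\|^2\le|U|^2+q|U|=O(q|U|)$. Hence $\gamma q\,|\Lambda\cap(B\times U)|\le\langle M\one_B,A\one_U\rangle=O(q\sqrt{F|U|})$.
\end{proof}

Delete all edges inside $B$. Then examine, one at a time, the unordered pairs $xy$ of $\Lambda$ with $x\notin B$. Add $xy$ as an edge unless
\begin{itemize}
\item[(i)] some $v\in\{x,y\}$ has already received $f(v)$ new edges, or
\item[(ii)] $y\in B$ and $x$ has already received a new edge to $B$.
\end{itemize}
By (i), all degrees remain at most $q+1$. Suppose that $a$ edges are added. By Claim \ref{cl:spread}, rule (i) rejects $O(a)$ pairs, rule (ii) rejects $O(\sqrt{Fa})$ pairs, and $O(\sqrt{F|B|})=o(F)$ pairs lie inside $B$. So $a=\Omega(F)$ by Claim \ref{cl:Lambda}. The next claim completes the proof of Lemma \ref{lem:edges}.

\begin{claim}
The graph remains linear throughout this process.
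\end{claim}
\begin{proof}
Suppose that $xy$ is about to be added, with $x\notin B$, and that the current graph is linear. Primes refer to the current graph. It has no edge inside $B$.

A vertex $z\notin B$ has at most $\theta\sqrt q$ new neighbors, and at most one of them is in $B$. The deletions raised the deficiencies by $O(q^{3/4})$ in total, and only inside $B$. Thus
$$A'f'(z)\le Af(z)+\theta^2q+\eta q+O(q^{3/4})\le2\theta q ,$$
and so $\beta'(z,z')\le5\theta q$ for all $z,z'\notin B$.

A vertex $z\in(D(x)\cap N(y))\setminus B$ lies in $D'(x)\cap N'(y)$ unless there is now a walk $x,v,z$ using a new edge. At most $f(x)$ vertices $z$ are lost with $xv$ new, as each such $v$ has at most one neighbor in $N'(y)$. At most $Af(x)$ are lost with $xv$ old, by (i). Hence
$$P'(x,y)\ge\gamma q-|B|-2f(x)-Af(x)\ge50\theta q .$$

Suppose that the current graph has a walk $x,v,z,y$. Then $z\ne x$ and $v\ne y$. Lemma \ref{lem:beta}(c) for the covered pair $\{x,z\}$ forces $z\in B$, and hence $y\notin B$. The same lemma for $\{y,v\}$ then forces $v\in B$. So $vz$ is an edge inside $B$, which is impossible. Thus no such walk exists.

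Adding $xy$ can now violate linearity only if $x\ne y$ and both vertices have loops. In that case $x,y\notin B$. Every $v\in N'(x)$ has $y\in D'(v)\cap N'(y)$, so $P'(y,v)=P'(v,y)\ge1-f'(v)$. As $x\in N'(x)$,
$$\sum_{v\in N'(x)}P'(y,v)\ge50\theta q+d'(x)-1-A'f'(x)>q+\beta'(x,y).$$
This contradicts \eqref{eq:P}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:regular}]
Choose $\eta$ so that Lemmas \ref{lem:vertex} and \ref{lem:edges} hold for $(C+2,\eta)$-tame graphs. We may assume $\alpha\ll\eta$. Start with the graph given by Lemma \ref{lem:clean}, which has $r\le2\alpha\sqrt q$. While $F>0$, do the following.

If $W\le10^{-6}qF$, take a clique $K\subseteq S$ with $q-O(\sqrt q)\le|K|\le q+1$, and add a new vertex with neighborhood $K$. The graph stays admissible, $F$ decreases, $r$ decreases by one, and $\kappa$ increases by $2(q+1-|K|)=O(\sqrt q)$. Otherwise apply Lemma \ref{lem:edges}. This keeps $r$ and decreases both $F$ and $\kappa$ by $\Omega(F)$.

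We check that the graph stays $(C+2,\eta)$-tame. Tame graphs have $r\ge-C-2$, so $O(\alpha\sqrt q)$ vertices are added. They raise $\kappa$ by $O(\alpha q)\le q$ in total. Steps of the second kind occur only when $F=O(q)$, and each deletes $O(q^{-1/4})$ edges per unit decrease of $F$. So they delete $O(q^{3/4})$ edges in total, and $\max f\le\alpha q+O(q^{3/4})\le\eta q$ throughout.

The process therefore ends with $F=0$, that is, with a $(q+1)$-regular linear graph. It has $n_q+t$ vertices with $t\le C+2$, and $t=|D(x)|\ge0$ by \eqref{eq:D}. We have deleted at most $2\alpha q$ edges, so replacing $\alpha$ by $\alpha/2$ finishes the proof.
\end{proof}

\section{Finding a polarity}\label{sec:polarity}
We first treat the case $t=1$. The trace argument is of the kind used by Erd\H{o}s, Fajtlowicz and Hoffman \cite{EFH}.

\begin{lem}\label{lem:t=1}
Let $\epsilon>0$ and let $q$ be large. Every $(q+1)$-regular linear graph on $n_q+1$ vertices has more than $(1-\epsilon)q$ loops.
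\end{lem}
\begin{proof}
By \eqref{eq:D}, $D$ is the matrix of a perfect matching. It commutes with $A$, since $D=J+qI-A^2$ and $AJ=JA$. Let $L$ be the set of looped vertices and $L'$ the set of vertices adjacent to their partner in $D$. Let $\ell,\ell'$ be their sizes, and suppose $\ell\le(1-\epsilon)q$. Splitting $\one^\perp$ into the eigenspaces of $D$, we find integers $a,b$ with
$$\ell=\mathrm{tr}A=q+1+a\sqrt{q-1}+b\sqrt{q+1},\qquad\ell'=\mathrm{tr}AD=q+1+a\sqrt{q-1}-b\sqrt{q+1}.$$
Since $\sqrt{q^2-1}$ is irrational and $\ell\ne q+1$, exactly one of $a,b$ is zero. So either
\begin{itemize}
\item[(1)] $q+1$ is a square, $\ell\equiv0\pmod{\sqrt{q+1}}$ and $\ell'=2(q+1)-\ell$; or
\item[(2)] $q-1$ is a square, $\ell\equiv2\pmod{\sqrt{q-1}}$ and $\ell'=\ell$.
\end{itemize}
In both cases $\ell'\le2(q+1)$. By the symmetry of $A$,
$$|N(x)\cap L|\equiv A^3(x,x)=q+1+q\one_L(x)-\one_{L'}(x)\pmod 2 .$$

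If $q$ is even, every vertex outside $L'$ has a neighbor in $L$. This gives $\ell\ge q-2$, a contradiction.

Let $q$ be odd and $x\in L$. Each vertex of $N(x)\setminus(L'\cup\{x\})$ has a second neighbor in $L$, and these second neighbors are distinct. So $|N(x)\cap L'|\ge\epsilon q$, and Lemma \ref{lem:count}(c) gives $\ell=O(1/\epsilon)$. In case (2) we get $\ell=\ell'=2$, although $|N(x)\cap L'|\ge\epsilon q$. In case (1) we get $\ell=0$ and $L'\neq\emptyset$, although each vertex of $L'\setminus L$ has an odd number of neighbors in $L$. Both are impossible.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:full}.}
Assume $\epsilon<\frac12$, and choose $1/q\ll\delta\ll\alpha\ll\epsilon,1/C$. Implicit constants now depend only on $C$ and $\epsilon$. By assumption,
\begin{equation}\label{eq:eG}
2e(G)\ge(q+1)(n_q-2r)-(2-2\epsilon)q-1 .
\end{equation}
Deleting an edge from each $4$-cycle gives a $C_4$-free graph with $\kappa=O(q)$. Apply Theorem \ref{thm:regular} to it. We get a $(q+1)$-regular linear graph $\hat G$ on $n_q+t$ vertices, where $t=O(1)$, with adjacency matrix $\hat A$ and neighborhoods $\hat N(x)$. Let $V_0\subseteq V(\hat G)$ be the set of undeleted vertices of $G$. For $X\subseteq V_0$ with $|V(G)\setminus X|=z$, the complement of $X$ in $\hat G$ has $r+t+z$ vertices. So regularity gives
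\begin{equation}\label{eq:AX}
\hat A(X,X)\le(q+1)(n_q-2r-t-2z)+(r+t+z)^2 .
\end{equation}

Call an edge or loop of $\hat G[V_0]$ {\it missing} if it is not in $G$. The deleted vertices had degree at most $q$, so \eqref{eq:eG} and \eqref{eq:AX} show that $O(q)$ edges are missing. Remove from $V_0$ the $O(1/\alpha)$ vertices lying in more than $\alpha q$ missing edges. By Lemma \ref{lem:count}(a), removing $O(1/\alpha^2)$ more leaves a set $V_1$ with the following property.
\begin{itemize}
\item[$(*)$] Let $g(x)$ count the missing edges at $x$. Every $x\in V_1$ has $g(x)\le\alpha q$ and $g(\hat N(x)\cap V_1)\le2\alpha q$.
\end{itemize}
Put $Z=V(G)\setminus V_1$ and $R=V(\hat G)\setminus V_1$. Then $|Z|\le|R|\le2\alpha\sqrt q$.

\begin{claim}\label{cl:inside}
At most $2C$ edges of $G[V_1]$ are not in $\hat G$.
\end{claim}
\begin{proof}
Let $xy$ be such an edge. In $\hat G$, the vertex $y$ lies in exactly $t$ uncovered pairs. So there are at least $q+1-t$ walks $x,v,z,y$ in $\hat G$, and either of $v,z$ determines the walk. At most $2|R|$ of them meet $R$. By $(*)$, at most $4\alpha q$ of the others use a missing edge. Hence $xy$ lies in at least $q/2$ four-cycles of $G$ whose other edges are in $\hat G$.
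\end{proof}

For $v\in Z$ let $X_v=N_G(v)\cap V_1$. Call $v$ {\it large} if $|X_v|\ge\epsilon q/4$.

\begin{claim}\label{cl:phi}
For each large $v\in Z$ there is $\phi(v)\in R$ with $|X_v\setminus\hat N(\phi(v))|=O(1)$.
\end{claim}
\begin{proof}
For $x\in X_v$, let $c(x)$ count the other vertices of $X_v$ having a common neighbor with $x$ in $G[V_1]$. For $y\in V_1$ let $m_y=|N_G(y)\cap X_v|$. Counting $4$-cycles through $v$ gives $\sum c(x)\le2Cq$ and $\sum\binom{m_y}2\le Cq$.

Fix $x\in X_v$. We assert that all but $c(x)+O(\sqrt\alpha)q$ vertices $x'\in X_v$ have a common $\hat G$-neighbor with $x$ in $R$. Apart from at most $t+1$ exceptions, any other $x'$ has a common $\hat G$-neighbor $y\in V_1$ with $x$. At most $c(x)$ of these $x'$ have both $xy$ and $yx'$ in $G$. By $(*)$, at most $2\alpha q$ have $yx'$ missing. The number of the rest is at most the sum of $m_y$ over the $g(x)\le\alpha q$ missing edges $xy$. This is $O(\sqrt\alpha)q$ by Cauchy--Schwarz, proving the assertion.

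At most $|R|^2$ vertices have two $\hat G$-neighbors in $R$. So some $x\in X_v$ has $c(x)=O(1)$ and at most one such neighbor. By the assertion it has exactly one, which we call $\phi(v)$, and $|X_v\setminus\hat N(\phi(v))|=O(\sqrt\alpha)q$.

Now take any $x\in X_v\setminus\hat N(\phi(v))$. At most $|R|$ vertices of $\hat N(\phi(v))$ have a common $\hat G$-neighbor with $x$ in $R$. So the assertion gives $c(x)\ge\epsilon q/8$, and there are only $O(1)$ such $x$.
\end{proof}

\begin{claim}
We have $t=0$, every vertex of $Z$ is large, and $\phi$ is injective.
\end{claim}
\begin{proof}
Let $\hat G$ have $\ell$ loops, and let the image of $\phi$ have $|Z|-j$ elements. Summing over pairs $\{v,v'\}\subseteq Z$, we have $\sum\binom{|X_v\cap X_{v'}|}2\le Cq$. So $\sum|X_v\cap X_{v'}|=O(\alpha q)$ by Cauchy--Schwarz. At most $j$ vertices of $Z$ are not large, and thus Claim \ref{cl:phi} gives
$$\sum_{v\in Z}|X_v|\le(q+1)(|Z|-j)+j\epsilon q/4+O(\alpha q).$$
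Also $Z$ spans at most $|Z|^2$ edges, and $2e(G[V_1])\le\hat A(V_1,V_1)-(\ell-|R|)+4C$ by Claim \ref{cl:inside}. Combining these bounds with \eqref{eq:eG} and \eqref{eq:AX}, we get
$$tq+\ell+(2-\epsilon/2)jq\le(2-2\epsilon)q+O(\alpha q)\le(2-\epsilon)q .$$
Hence $j=0$ and $t\le1$. If $t=1$, then $\ell\le(1-\epsilon)q$, contrary to Lemma \ref{lem:t=1}.
\end{proof}

Since $t=0$, deleting the loops of $\hat G$ gives a polarity graph $H$ of order $q$. Identify each $v\in Z$ with $\phi(v)$, so that $V(G)\subseteq V(H)$. By Claims \ref{cl:inside} and \ref{cl:phi}, $|E(G)\setminus E(H)|\le 2C+|Z|^2+O(|Z|)\le\alpha q$. The graph $H[V(G)]$ has at most $e_q-rq+r^2$ edges. So the number $b$ of its edges outside $G$ is at most $(\frac12-\epsilon)q+r^2+\alpha q$.

We finish as in \cite{HMY}. Let $uv\in E(G)\setminus E(H)$. Each vertex other than $u,v$ lies in at most two of the cycles given by Lemma \ref{lem:add}. So at least $q-1-2r-b$ of these cycles lie in $G$. Different edges $uv$ give different cycles, and therefore
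\begin{equation}\label{eq:final}
\#C_4(G)\ge|E(G)\setminus E(H)|\cdot(q-1-2r-b).
\end{equation}
As $q-1-2r-b\ge q/2$, this proves Theorem \ref{thm:full}, and with it Theorem \ref{thm:main}. \qed

\section{Tur\'an numbers}\label{sec:Turan}
Let $H$ be a polarity graph of order $q$, and let $R$ be a set of $r$ vertices, $\ell$ of them absolute. Put $\mu(R)=e(H[R])+\ell$. Then
\begin{equation}\label{eq:delete}
e(H-R)=e(H)-r(q+1)+\mu(R).
\end{equation}
By Corollary \ref{cor:McC}, in our range $\ex(n_q-r,C_4)$ is the maximum of \eqref{eq:delete} over all $H$ and $R$. The next lemma shows that no set is better than a subplane.

\begin{lem}\label{lem:sub}
If $H$ is orthogonal and $|R|=n_s$ with $s\ge2$, then $\mu(R)\le e_s+s+1$.
\end{lem}
\begin{proof}
Let $L$ be the set of absolute points in $R$, and add their loops to $H[R]$. We use the notation of Subsection \ref{sub:linear} for this linear graph, with $s$ in place of $q$. Then $F\ge0$ by \eqref{eq:sumD}. Write $\ell=s+1+k$. Since $2\mu(R)=(s+1)n_s-F+\ell=2(e_s+s+1)+k-F$, we may suppose for a contradiction that $k\ge F+2$.

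Consider a vertex $v$ of degree $s+1+j$, where $1\le j\le s^2$. Following F\"uredi, we count the covered pairs outside $N(v)$. For $y\ne v$ put $a_y=|N(y)\setminus N(v)|\ge d(y)-1$, so that $\sum_{y\neq v}(a_y-s)\ge-F-j$. Since $\binom a2\ge\binom s2+(s-1)(a-s)$ for all integers $a$,
$$\binom{s^2-j}2\ge\sum_{y\neq v}\binom{a_y}2\ge\binom{s^2}2-(s-1)(F+j).$$
That is, $2(s-1)F\ge j(2s^2-2s+1-j)$. By concavity in $j$, this gives $F\ge s$. If $j\le s^2-1$, it also gives $F\ge j$.

If $q$ is even and the vertex $w$ of Lemma \ref{lem:Baer} is in $R$, then taking $v=w$ gives $F\ge k$, a contradiction. So by Lemma \ref{lem:Baer} and linearity, every vertex of $R$ has at most two neighbors in $L$. A vertex $x\in L$ has exactly one, namely itself. Hence $x$ forms a covered pair with at most $d(x)-1$ other vertices of $L$, and $|D(x)|\ge k+f(x)$. Summing,
$$\ell k\le\sum_{x\in L}|D(x)|-f(L).$$
If $f\ge0$, then by \eqref{eq:D} the right side is at most $sf(L)+2f(R\setminus L)\le sF<\ell k$. Otherwise some vertex has degree above $s+1$, so $F\ge s$ and $\ell\ge2s+3$. By \eqref{eq:sumD}, the right side is then at most $(2s+1)F-\|f\|^2-f(L)\le(2s+1)F<\ell k$. Either way we have a contradiction.
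\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exact}]
For (A), $\mu(R)$ is bounded, so by Lemma \ref{lem:Baer} we need only consider orthogonal $H$. Recall that absolute points are pairwise nonadjacent and lie in no triangle. This gives $\mu(R)\le1,2,4$ for $r=1,2,3$ respectively. These values are attained by one absolute point, by two, and by two together with their common neighbor.

Let $r=4$. Adding a further adjacent vertex to the last example gives $\mu(R)\ge5$. A $C_4$-free graph on four vertices has at most four edges, and it contains a triangle if it has four. So $\mu(R)\le6$, with equality exactly when $R$ consists of a vertex and three absolute neighbors of it. By Lemma \ref{lem:Baer}, such a set exists if and only if $q$ is even. Now (A) follows from \eqref{eq:delete}.

For (B) we have $r=n_s=O(q^{2/5})$, so Corollary \ref{cor:McC} applies. The points of $ER_q$ defined over $\mathbb F_s$ induce $ER_s$, and this set has $\mu(R)=e_s+s+1$. By Lemma \ref{lem:sub}, no orthogonal polarity graph does better. In any polarity graph, the bound $F\ge0$ in that lemma still holds and gives $\mu(R)\le e_s+s+1+r/2$. As $r<\sqrt q$, Lemma \ref{lem:Baer} shows that non-orthogonal polarity graphs do worse. So (B) follows from \eqref{eq:delete}.
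\end{proof}

\section{Supersaturation: one additional edge}\label{sec:super}
\begin{proof}[\bf Proof of Theorem \ref{thm:super}]
Let $n=n_q-r$. By Corollary \ref{cor:McC} and Lemma \ref{lem:add}, adding an edge to an extremal graph creates at most $q+1$ four-cycles. So $h(n)\le q+1$.

Let $G$ attain $h(n)$, and apply Theorem \ref{thm:full} with $\epsilon=\frac14$ and $C=2$. We get a polarity graph $H$ with $a:=|E(G)\setminus E(H)|\le4$. Let $b$ be the number of edges of $H[V(G)]$ outside $G$. Since $e(H[V(G)])\le\ex(n,C_4)=e(G)-1$, we have $0\le b\le a-1$. By \eqref{eq:final}, $a(q-1-2r-b)\le h(n)\le q+1$. This forces $a=1$ and $b=0$. Hence $G$ is an extremal graph plus one edge, and $h(n)\ge q-1-2r$. When $r=0$, joining two absolute points of $ER_q$ attains this bound.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Our results concern the intervals $n_q-\delta\sqrt q\le n\le n_q$. They do not settle Conjectures \ref{conj:McC} and \ref{conj:ES} for other $n$. The restriction on $r$ enters chiefly in Lemma \ref{lem:vertex}, where $|r|F^2$ must be small compared with $q^2F$.

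He, Ma and Yang \cite{HMY} asked whether stability in edit distance holds under a weaker assumption on the number of edges. Theorem \ref{thm:regular} gives such a statement at distance $Cq$ from the maximum, for every constant $C$, with regular linear graphs on $n_q+t$ vertices as the models. To replace these by polarity graphs, one would need analogues of Lemma \ref{lem:t=1} for $t\ge2$.

Finally, \eqref{eq:delete} reduces the determination of $\ex(n_q-r,C_4)$ to finding the densest $r$-vertex sets in polarity graphs. It was shown very recently \cite{Con} that every finite partial plane embeds in a finite projective plane. It would be very interesting to know whether every finite $C_4$-free graph embeds in a finite polarity graph.

\end{document}
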